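\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep,leftmargin=2.2em}
\setlist[enumerate]{label=\textup{(\arabic*)},ref=\arabic*}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainexample}[maintheorem]{Example}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

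\title{On cotorsion classes closed under direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\A,\B)$ be a hereditary cotorsion pair of modules in which $\B$ is closed under direct sums. Must $\B$ be closed under direct limits, and hence be definable? We prove in ZFC that the answer is affirmative over every right Noetherian ring, and more generally whenever all right ideals are generated by at most $\aleph_n$ elements for some fixed $n$. For arbitrary rings the question is independent of ZFC, relative to a weakly compact cardinal. The answer is affirmative for all rings if $L$ has no inaccessible cardinal, whereas a weakly compact cardinal yields a counterexample over a Boolean ring. The positive results hold for all coresolving classes. The hereditary hypothesis is needed even over $\mathbb Z[x]$.
\end{abstract}
\maketitle

\section{Introduction}

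Cotorsion pairs, introduced by Salce \cite{Salce}, are a basic source of approximations in module theory; see \cite{GT}. A cotorsion pair is best understood when its right class is definable, that is, closed under products, pure submodules and direct limits. It is therefore useful to know which closure properties force definability. We consider closure under direct sums, which is necessary for the right class to be precovering and which appears in the definition of a tilting module.

Let $(\A,\B)$ be a cotorsion pair of modules over a ring $R$. \v Saroch--\v S\v tov\'\i\v cek \cite{SS08} proved that if the pair is hereditary and $\B$ is closed under unions of well-ordered chains, then the pair is complete and of countable type, and $\B$ is definable. \v Saroch \cite{Saroch} obtained the same conclusions for any cotorsion pair in which $\B$ is closed under direct limits.

Direct sums are known to suffice in special situations. If the pair is hereditary and $\A$ has bounded projective dimension, then closure under direct sums makes $\B$ a tilting class, and tilting classes are definable \cite{BS}. \v Saroch--Trlifaj \cite{ST} deduced completeness from closure under direct sums under other additional hypotheses. Benson--Krause \cite[Theorem~13.3]{BK} showed that localising subcategories of the homotopy category of injective modules over a finite group algebra are closed under filtered colimits. Hua--Li--Zhang \cite{HLZ} extended this to locally Noetherian categories, and deduced that the Gorenstein injective objects are closed under filtered colimits once they are closed under coproducts. These results leave the following problem open.
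\begin{equation}\tag{Q}\label{Q}
\parbox{0.86\textwidth}{\emph{If $(\A,\B)$ is hereditary and $\B$ is closed under direct sums, is $\B$ closed under direct limits?}}
\end{equation}

In this paper we settle \eqref{Q}. Our first theorem imposes no bound on homological dimensions, and does not require $\B$ to be closed under syzygies. As usual, $L$ denotes the constructible universe.

\begin{maintheorem}\label{thm:A}
Let $(\A,\B)$ be a hereditary cotorsion pair of right $R$-modules. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some $n\in\mathbb N$, every right ideal of $R$ is generated by at most $\aleph_n$ elements.
\item Every countable direct sum of injective right $R$-modules has finite injective dimension.
\item There is no inaccessible cardinal in $L$.
\end{enumerate}
Then the following conditions are equivalent.
\begin{enumerate}
\item $\B$ is closed under direct sums.
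\item $\B$ is closed under direct limits.
\item $\B$ is definable.
\item $\B$ is a covering class.
\item $\B$ is a precovering class.
\end{enumerate}
If they hold, then $(\A,\B)$ is complete and of countable type.
\end{maintheorem}

Cases (a) and (b) cover, for example, right Noetherian rings of any cardinality, rings of cardinality less than $\aleph_\omega$, and rings of finite right global dimension. Case (c) places no condition on the ring.

If a class of modules is not closed under direct limits, then it contains a well-ordered chain whose colimit lies outside it. We call the least length of such a chain the \emph{critical length} of the class. Theorem~\ref{thm:A} follows from restrictions on the critical length which hold for all coresolving classes.

\begin{maintheorem}\label{thm:B}
Let $\B$ be a coresolving class of right $R$-modules which is closed under direct sums but not under direct limits, and let $\kappa$ be its critical length.
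\begin{enumerate}
\item Either $\kappa$ is weakly inaccessible, or $\kappa=\mu^+$ for a singular cardinal $\mu$ at which $\square_\mu$ fails. In particular, $\kappa>\aleph_\omega$.
\item For every regular cardinal $\lambda<\kappa$, some right ideal of $R$ cannot be generated by fewer than $\lambda$ elements.
\item Some countable direct sum of injective right $R$-modules has infinite injective dimension.
\end{enumerate}
\end{maintheorem}

Our next result shows that the large cardinals in Theorem~\ref{thm:B} reflect a real obstruction.

\begin{mainexample}\label{ex:C}
Let $\kappa$ be a weakly compact cardinal. There exist a Boolean ring $R$ of cardinality $\kappa$ and a complete hereditary cotorsion pair $(\A,\B)$ of $R$-modules such that $\B$ is closed under direct sums but not under unions of well-ordered chains. The critical length of $\B$ is $\kappa$, and the pair is not of countable type.
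\end{mainexample}

If ZFC is consistent, then so is hypothesis (c). Hence, if a weakly compact cardinal is consistent with ZFC, then \emph{an affirmative answer to \eqref{Q} for all rings is independent of ZFC}. We do not determine the exact consistency strength of a counterexample; it lies between an inaccessible and a weakly compact cardinal.

Without the hereditary hypothesis, no set theory is needed for a counterexample.

\begin{mainexample}\label{ex:D}
Let $M$ be the Pr\"ufer group $\mathbb Z(p^\infty)$, viewed as a $\mathbb Z[x]$-module on which $x$ acts as zero. The right class of the cotorsion pair generated by $M$ is closed under direct sums, but not under unions of countable chains.
\end{mainexample}

Three ingredients are adapted from earlier work. The trees used for Theorem~\ref{thm:B}(1) encode Todor\v cevi\'c's subadditive function $\rho$ \cite{Todorcevic}. The proof of parts (2) and (3) is a transfinite version of Positselski's construction of injective resolutions in coderived categories \cite[\S3.7]{Positselski}. Partition properties of weakly compact cardinals were used to trivialise derived limits by Bergfalk--Lambie-Hanson \cite{BLH}. We prove the statements that we need in full.

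After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:main} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:boolean} constructs Example~\ref{ex:C}, and Section~\ref{sec:nonhereditary} verifies Example~\ref{ex:D}.

\section{Preliminaries}\label{sec:prelim}

Rings are associative with identity, modules are right modules, and classes of objects are closed under isomorphisms. Regular cardinals are infinite.

\subsection{Cotorsion pairs and covering classes}

For a class $\mathcal S$ of modules, put
\[
\mathcal S^\perp=\{N\mid \Ext^1_R(S,N)=0\text{ for all }S\in\mathcal S\},
\]
and define ${}^\perp\mathcal S$ dually. A pair $(\A,\B)$ is a \emph{cotorsion pair} if $\A^\perp=\B$ and ${}^\perp\B=\A$. It is \emph{generated} by $\mathcal S$ if $\B=\mathcal S^\perp$. It is \emph{complete} if every module is a quotient of a module in $\A$ by a submodule in $\B$. Every cotorsion pair generated by a set is complete \cite{ET}. The pair is of \emph{countable type} if it is generated by modules having resolutions by countably generated projective modules.

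A class of modules is \emph{coresolving} if it contains the injective modules and is closed under extensions and cokernels of monomorphisms. A cotorsion pair $(\A,\B)$ is \emph{hereditary} if $\B$ is coresolving.

A map $p\colon B\to N$ with $B\in\B$ is a \emph{$\B$-precover} if every map from a module in $\B$ to $N$ factors through $p$. It is a \emph{$\B$-cover} if, in addition, every endomorphism $a$ of $B$ with $pa=p$ is invertible. The class $\B$ is \emph{(pre)covering} if every module has a $\B$-(pre)cover.

We shall use the following two published results.

\begin{proposition}[{\cite[Theorem~3.5]{SS08}}]\label{prop:SS}
Let $(\A,\B)$ be a hereditary cotorsion pair such that $\B$ is closed under unions of well-ordered chains. Then the pair is complete and of countable type, and $\B$ is definable.
\end{proposition}

\begin{proposition}[{\cite[Theorem~2.5]{HJ}}]\label{prop:HJ}
A class of modules closed under direct sums and pure quotients is covering.
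\end{proposition}

Definable classes are closed under direct sums and pure quotients, so Proposition~\ref{prop:HJ} applies to them.

\subsection{Chains and the critical length}

In this subsection we work in a Grothendieck category. A \emph{chain of length $\theta$} is a direct system indexed by the ordinal $\theta$; its maps need not be monomorphisms. A class closed under colimits of all chains is closed under all direct limits \cite[Corollary~1.7]{AR}. So the critical length is defined for every class that is not closed under direct limits. By passing to cofinal subchains, one sees that it is a regular cardinal.

Let $(B_\alpha)_{\alpha<\theta}$ be a chain, with $\theta$ a limit ordinal, and put
\[
N_\alpha=\ker\Bigl(\bigoplus_{\beta\le\alpha}B_\beta\longrightarrow B_\alpha\Bigr).
\]
The map in parentheses is the identity on the last summand, and direct limits are exact. Hence
\begin{equation}\label{eq:kernel}
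N_\alpha\cong\bigoplus_{\beta<\alpha}B_\beta,
\qquad
\bigcup_{\alpha<\theta}N_\alpha=\ker\Bigl(\bigoplus_{\alpha<\theta}B_\alpha\longrightarrow\varinjlim B_\alpha\Bigr).
\end{equation}

Call a class \emph{admissible} if it is closed under direct sums, extensions and cokernels of monomorphisms. In particular, it contains $0$.

\begin{lemma}\label{lem:critical}
Let $\B$ be an admissible class.
\begin{enumerate}
\item $\B$ is closed under colimits of chains of length $\omega$ and under direct summands.
\item Suppose that $\B$ has a critical length $\kappa$. Then $\kappa$ is uncountable, and there is an object $K\notin\B$ which is the union of a continuous chain $(K_\alpha)_{\alpha<\kappa}$ of subobjects belonging to $\B$, with $K_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The colimit of a chain $(B_n)_{n<\omega}$ is the cokernel of the telescope monomorphism $\bigoplus B_n\to\bigoplus B_n$. A direct summand of $B$ is the colimit of the chain $B\to B\to\cdots$ given by the corresponding idempotent. This proves (1), and shows that $\kappa>\omega$ in (2).

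Choose a chain $(B_\alpha)_{\alpha<\kappa}$ in $\B$ whose colimit is not in $\B$. By \eqref{eq:kernel}, each $N_\alpha$ belongs to $\B$, whereas $K=\bigcup_{\alpha<\kappa}N_\alpha$ does not. Put $K_\alpha=\bigcup_{\beta<\alpha}N_\beta$. This chain is continuous, and its terms belong to $\B$ by the minimality of $\kappa$.
\end{proof}

\subsection{Coacyclic complexes and bar complexes}\label{subsec:bar}

A complex $X$ of modules is \emph{coacyclic}, in the sense of Becker \cite{Becker}, if the Hom complex $\Hom^\bullet_R(X,J)$ is acyclic for every complex $J$ of injective modules. Contractible complexes are coacyclic. The following lemma is known; see \cite{PS}.

\begin{lemma}\label{lem:coacyclic}
The coacyclic complexes form an admissible class which is closed under direct limits. It contains every bounded below acyclic complex.
\end{lemma}

\begin{proof}
The functor $\Hom^\bullet_R(-,J)$ is exact and takes direct sums to products, so the class is admissible. If it had a critical length, we would obtain $K=\bigcup K_\alpha$ as in Lemma~\ref{lem:critical}(2).

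Let $z$ be a cocycle in $\Hom^\bullet_R(K,J)$. We construct compatible elements $y_\alpha\in\Hom^\bullet_R(K_\alpha,J)$ with $dy_\alpha=z|_{K_\alpha}$. At limit stages take unions. Given $y_\alpha$, extend it to an element $y$ of $\Hom^\bullet_R(K_{\alpha+1},J)$. Then $z|_{K_{\alpha+1}}-dy$ is a cocycle in the acyclic complex $\Hom^\bullet_R(K_{\alpha+1}/K_\alpha,J)$. Adding a primitive of this cocycle to $y$ gives $y_{\alpha+1}$. Thus $z$ is a coboundary and $K$ is coacyclic, a contradiction.

Finally, a bounded below acyclic complex is the union of its canonical truncations, and these are finite extensions of contractible complexes.
\end{proof}

Let $(K_\alpha)_{\alpha\in H}$ be an increasing family of submodules with union $K$, indexed by a nonempty set $H$ of ordinals. Its \emph{bar complex} $C(H)$ has terms
\[
C_{-1}(H)=K,\qquad
C_m(H)=\bigoplus_{\alpha_0<\dots<\alpha_m\text{ in }H}K_{\alpha_0}[\alpha_0,\dots,\alpha_m]\quad(m\ge0),
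\]
and differential
\[
\partial\bigl(x[\alpha_0,\dots,\alpha_m]\bigr)=\sum_{r=0}^m(-1)^r\,x[\alpha_0,\dots,\widehat{\alpha_r},\dots,\alpha_m].
\]
It is a subcomplex of the augmented chain complex of the full simplex on $H$ with coefficients in $K$. Symbols with a repeated entry are read as zero.

If $H$ has a largest element $\gamma$, then appending $\gamma$, with the usual sign, is a contraction of $C(H)$. In general, $C(H)$ is the union of the contractible complexes $C(H\cap(\gamma+1))$ for $\gamma\in H$. So $C(H)$ is acyclic, and it is coacyclic by Lemma~\ref{lem:coacyclic}.

\subsection{Set theory}\label{subsec:sets}

For a set $C$ of ordinals, $\otp C$ is its order type. If $C$ is closed, then $\acc C$ is the set of nonzero $\gamma\in C$ with $\sup(C\cap\gamma)=\gamma$.

For a singular cardinal $\mu$, Jensen's principle $\square_\mu$ asserts that there are closed unbounded sets $C_\beta\subseteq\beta$, for all limit ordinals $0<\beta<\mu^+$, such that
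\[
\otp C_\beta<\mu,\qquad C_\gamma=C_\beta\cap\gamma\quad\text{for all }\gamma\in\acc C_\beta .
\]
If $0^\sharp$ does not exist, then $\square_\mu$ holds for every singular cardinal $\mu$. This follows from Jensen's theorem that $\square_\mu$ holds in $L$ and his covering theorem; see \cite[Chapters~18 and~27]{Jech}.

Write $[H]^m$ for the set of $m$-element subsets of $H$, identified with increasing tuples. If $\kappa$ is weakly compact, $m$ is finite and $\theta<\kappa$, then every map $[\kappa]^m\to\theta$ is constant on $[H]^m$ for some $H\subseteq\kappa$ of cardinality $\kappa$ \cite[Theorem~7.8]{Kanamori}.

\section{From direct sums to direct limits}\label{sec:main}

We bound the critical length in two independent ways. Subsections~\ref{subsec:trees} and~\ref{subsec:successor} show that it is not a successor cardinal, unless a square principle fails. The idea is to replace a long chain by a short chain of trees of small height. Subsection~\ref{subsec:cycles} bounds the critical length in terms of the ring, by embedding a bar complex into a complex of injective modules. The proofs of Theorems~\ref{thm:B} and~\ref{thm:A} are completed in Subsections~\ref{subsec:proofB} and~\ref{subsec:proofA}.

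\subsection{A successor cardinal as a union of trees}\label{subsec:trees}

\begin{lemma}\label{lem:trees}
Let $\mu$ be a regular cardinal, or a singular cardinal such that $\square_\mu$ holds. There are sets $F_i(\beta)\subseteq\beta$, for $i<\mu$ and $\beta<\mu^+$, with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item The sets $F_i(\beta)$ increase with $i$, and $\bigcup_{i<\mu}F_i(\beta)=\beta$.
\item If $\alpha\in F_i(\beta)$, then $F_i(\alpha)=F_i(\beta)\cap\alpha$.
\item $|F_i(\beta)|<\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on $\beta$, and write $\alpha<_i\beta$ for $\alpha\in F_i(\beta)$. By (T2), this relation is transitive. When $\mu$ is singular we fix a $\square_\mu$-sequence $(C_\beta)$ and maintain two further conditions:
\begin{equation}\label{eq:extra}
\begin{gathered}
|F_i(\beta)|\le|i|+\aleph_0,\\
\acc C_\beta\subseteq F_i(\beta)\quad\text{if $\beta$ is a limit and }i\ge\otp C_\beta .
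\end{gathered}
\end{equation}
Put $F_i(0)=\varnothing$ and $F_i(\beta+1)=F_i(\beta)\cup\{\beta\}$. All the conditions are preserved at these steps.

Let $\beta$ be a limit ordinal. We shall choose sets $D_i\subseteq\beta$, increasing with $i$, such that $D_i$ is linearly ordered by $<_i$ and $\bigcup_iD_i$ is cofinal in $\beta$. Given such sets, put
\[
F_i(\beta)=\bigcup_{\gamma\in D_i}\bigl(F_i(\gamma)\cup\{\gamma\}\bigr).
\]
Condition (T1) follows from (T1) for the ordinals $\gamma$. If $\gamma<\gamma'$ lie in $D_i$, then $F_i(\gamma)\cup\{\gamma\}$ is an initial segment of $F_i(\gamma')$ by (T2). Hence each $F_i(\gamma)\cup\{\gamma\}$ is an initial segment of $F_i(\beta)$, and (T2) holds for $\beta$.

Suppose first that $\mu$ is regular. Choose a cofinal set $C\subseteq\beta$ with $\otp C\le\mu$. Let $D_i$ consist of the $\gamma\in C$ such that $\otp(C\cap\gamma)\le i$ and $C\cap(\gamma+1)$ is linearly ordered by $<_i$. The set $C\cap(\gamma+1)$ contains fewer than $\mu$ pairs, so by (T1) and regularity every $\gamma\in C$ lies in some $D_i$. Since $|D_i|<\mu$, regularity also gives (T3).

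Suppose now that $\mu$ is singular. Put $D_i=\varnothing$ for $i<\otp C_\beta$, and let $i\ge\otp C_\beta$. If $\gamma<\gamma'$ lie in $\acc C_\beta$, then $\gamma\in\acc C_{\gamma'}$ and $\otp C_{\gamma'}\le i$. So $\gamma<_i\gamma'$ by \eqref{eq:extra}. If $\acc C_\beta$ is cofinal in $\beta$, put $D_i=\acc C_\beta$.

Otherwise $\beta$ has cofinality $\omega$. Fix an increasing cofinal sequence $(\beta_n)_{n<\omega}$, with $\beta_0=\max\acc C_\beta$ if $\acc C_\beta\ne\varnothing$, and put
\[
D_i=\acc C_\beta\cup\{\beta_n\mid \{\beta_0,\dots,\beta_n\}\text{ is linearly ordered by }<_i\}.
\]
By transitivity, $D_i$ is linearly ordered by $<_i$. By (T1), every $\beta_n$ lies in some $D_i$. In both singular cases $|D_i|\le|i|+\aleph_0$. Thus \eqref{eq:extra}, and with it (T3), holds for $\beta$.
\end{proof}

\subsection{The critical length at successor cardinals}\label{subsec:successor}

\begin{proposition}\label{prop:successor}
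Let $\mu$ be as in Lemma~\ref{lem:trees}. No admissible class in a Grothendieck category has critical length $\mu^+$.
\end{proposition}

\begin{proof}
Suppose that $\B$ has critical length $\kappa=\mu^+$, and take $K=\bigcup_{\alpha<\kappa}K_\alpha$ as in Lemma~\ref{lem:critical}(2). For $i<\mu$, let $M_i$ be the colimit of the objects $K_\alpha$ over the poset $(\kappa,<_i)$. Thus $M_i$ is the quotient of $\bigoplus_{\alpha<\kappa}K_\alpha$ obtained by identifying $K_\alpha$ with its image in $K_\beta$ whenever $\alpha<_i\beta$. By (T1), the $M_i$ form a chain of length $\mu$ with colimit $K$. As $\mu<\kappa$, it suffices for a contradiction to show that each $M_i$ belongs to $\B$.

Fix $i$. By (T2), the predecessors of $\beta$ under $<_i$ form the well-ordered set $F_i(\beta)$. Call $\otp F_i(\beta)$ the \emph{level} of $\beta$. By (T3), all levels are less than $\mu$. Put
\[
K_\beta^-=\bigcup_{\alpha\in F_i(\beta)}K_\alpha\subseteq K_\beta,
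\]
with $K_\beta^-=0$ if $F_i(\beta)$ is empty. This is the colimit of a chain in $\B$ of length less than $\kappa$. Hence $K_\beta^-$ and $K_\beta/K_\beta^-$ belong to $\B$.

For $\xi\le\mu$, let $M^\xi$ be the colimit over the subposet of elements of level less than $\xi$. Then $M^0=0$ and $M^\mu=M_i$, and $M^\xi=\varinjlim_{\eta<\xi}M^\eta$ for limit $\xi$. The object $M^{\xi+1}$ is the pushout of
\[
M^\xi\longleftarrow\bigoplus_\beta K_\beta^-\longrightarrow\bigoplus_\beta K_\beta ,
\]
where $\beta$ runs over the elements of level $\xi$. The right-hand map is a monomorphism, so there is an exact sequence
\[
0\longrightarrow M^\xi\longrightarrow M^{\xi+1}\longrightarrow\bigoplus_\beta K_\beta/K_\beta^-\longrightarrow0 .
\]
Its last term belongs to $\B$. Since $\mu<\kappa$, induction gives $M^\xi\in\B$ for all $\xi\le\mu$.
\end{proof}

\subsection{Complexes with cycles in \texorpdfstring{$\B$}{B}}\label{subsec:cycles}

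Let $\B$ be a coresolving class of modules closed under direct sums. Denote by $\widetilde\B$ the class of acyclic complexes all of whose cycle modules belong to $\B$.

A short exact sequence of acyclic complexes induces short exact sequences of cycle modules, so $\widetilde\B$ is closed under extensions. It is closed under direct summands by Lemma~\ref{lem:critical}(1). Cycles commute with direct limits, so $\widetilde\B$ is closed under colimits of chains of a given length whenever $\B$ is. Finally, if $Q$ has terms in $\B$, then $\Cone(\mathrm{id}_Q)\in\widetilde\B$, since its cycle modules are the terms of $Q$.

\begin{lemma}\label{lem:step}
Every complex $Y$ with terms in $\B$ is a subcomplex of a complex $Y^+$ with terms in $\B$ such that $Y^+/Y\in\widetilde\B$ and
\[
(Y^+)^n=J^n\oplus J^{n-1}/Y^{n-1}\qquad(n\in\mathbb Z),
\]
where $J^n$ is an injective module containing $Y^n$.
\end{lemma}

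\begin{proof}
Embed $Y$ in a complex $J$ of injective modules, and let $\pi\colon J\to Q=J/Y$ be the quotient map. The terms of $Q$ belong to $\B$. Put $(Y^+)^n=J^n\oplus Q^{n-1}$, with differential $d(j,q)=(dj,\pi j-dq)$. Then $y\mapsto(y,0)$ embeds $Y$ in $Y^+$, and the quotient is isomorphic to a shift of $\Cone(\mathrm{id}_Q)$.
\end{proof}

\begin{proposition}\label{prop:embedding}
Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a regular cardinal $\lambda$ such that every right ideal is generated by fewer than $\lambda$ elements and $\B$ is closed under colimits of chains of length at most $\lambda$.
\item Every countable direct sum of injective modules has finite injective dimension.
\end{enumerate}
Then every complex $X$ with terms in $\B$ embeds in a complex $Y$ of injective modules with $Y/X\in\widetilde\B$.
\end{proposition}

\begin{proof}
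Put $Y_0=X$ and $Y_{\xi+1}=Y_\xi^+$, and take unions at limit ordinals. We do this for $\xi\le\lambda$ in case (i), and for $\xi<\omega+\omega$ in case (ii). By induction, $Y_\xi$ has terms in $\B$ and $Y_\xi/X\in\widetilde\B$. At limit stages this uses the hypothesis in case (i), and Lemma~\ref{lem:critical}(1) in case (ii). For each $n$ there is an injective module $J_\xi^n$ with
\[
Y_\xi^n\subseteq J_\xi^n\subseteq Y_{\xi+1}^n .
\]

In case (i), $Y_\lambda^n=\bigcup_{\xi<\lambda}J_\xi^n$. Since $\lambda$ is regular, a map from a right ideal to $Y_\lambda^n$ has its image in some $J_\xi^n$, and so extends to $R$. By Baer's criterion, $Y=Y_\lambda$ is a complex of injective modules.

In case (ii), $Y_\omega^n$ is the union of a countable chain of injective modules. Every inclusion in this chain splits, so $Y_\omega^n$ is a countable direct sum of injective modules. The same is true of $\bigoplus_nY_\omega^n$. Hence the injective dimensions of the terms of $Y_\omega$ are bounded by some $d\in\mathbb N$. By the formula in Lemma~\ref{lem:step}, each further step lowers a positive bound by one. So we may take $Y=Y_{\omega+d}$.
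\end{proof}

\begin{corollary}\label{cor:cycles}
Under either hypothesis of Proposition~\ref{prop:embedding}, every coacyclic complex $X$ with terms in $\B$ belongs to $\widetilde\B$.
\end{corollary}

\begin{proof}
Let $f\colon X\to Y$ be the embedding of Proposition~\ref{prop:embedding}. The exact sequence
\[
0\longrightarrow\Cone(\mathrm{id}_X)\longrightarrow\Cone(f)\longrightarrow Y/X\longrightarrow0
\]
shows that $\Cone(f)\in\widetilde\B$. Since $X$ is coacyclic, $f$ is null-homotopic. Therefore $\Cone(f)\cong X[1]\oplus Y$ as complexes, and $X\in\widetilde\B$.
\end{proof}

\begin{corollary}\label{cor:limits}
Under either hypothesis of Proposition~\ref{prop:embedding}, $\B$ is closed under direct limits.
\end{corollary}

\begin{proof}
Otherwise, take $K=\bigcup_{\alpha<\kappa}K_\alpha\notin\B$ as in Lemma~\ref{lem:critical}(2). Splice its bar complex with an injective resolution $K\to E^0\to E^1\to\cdots$ to obtain
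\[
X=\bigl(\cdots\longrightarrow C_1(\kappa)\longrightarrow C_0(\kappa)\longrightarrow E^0\longrightarrow E^1\longrightarrow\cdots\bigr).
\]
All terms of $X$ belong to $\B$. The bar complex $C(\kappa)$ is a coacyclic subcomplex of $X$, and the quotient is the bounded below acyclic complex $0\to E^0/K\to E^1\to\cdots$. By Lemma~\ref{lem:coacyclic}, $X$ is coacyclic. Since $K=\ker(E^0\to E^1)$ is a cycle module of $X$, Corollary~\ref{cor:cycles} gives $K\in\B$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The class $\B$ is admissible, so $\kappa$ is an uncountable regular cardinal. If it is a limit cardinal, then it is weakly inaccessible. If $\kappa=\mu^+$, then $\mu$ is singular and $\square_\mu$ fails, by Proposition~\ref{prop:successor}. This proves (1).

If $\lambda<\kappa$ is regular, then $\B$ is closed under colimits of chains of length at most $\lambda$. So a failure of (2) would give hypothesis (i) of Proposition~\ref{prop:embedding}. A failure of (3) is hypothesis (ii). Both are excluded by Corollary~\ref{cor:limits}.
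\end{proof}

\begin{corollary}\label{cor:coresolving}
Assume \textup{(a)}, \textup{(b)} or \textup{(c)} of Theorem~\ref{thm:A}. Then every coresolving class of $R$-modules which is closed under direct sums is closed under direct limits.
\end{corollary}

\begin{proof}
Suppose that such a class has a critical length $\kappa$. In case (a), we have $\aleph_{n+1}<\kappa$ by Theorem~\ref{thm:B}(1), and Theorem~\ref{thm:B}(2) fails for $\lambda=\aleph_{n+1}$. Case (b) contradicts Theorem~\ref{thm:B}(3).

In case (c) there is no weakly inaccessible cardinal, since such a cardinal is inaccessible in $L$. Also $0^\sharp$ does not exist, since otherwise every uncountable cardinal would be inaccessible in $L$. Hence $\square_\mu$ holds for every singular $\mu$, which contradicts Theorem~\ref{thm:B}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
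The implication $(1)\Rightarrow(2)$ is Corollary~\ref{cor:coresolving}. Proposition~\ref{prop:SS} gives $(2)\Rightarrow(3)$ and the final assertion. Proposition~\ref{prop:HJ} gives $(3)\Rightarrow(4)$, and $(4)\Rightarrow(5)$ is clear.

Assume (5), and let $p\colon B\to\bigoplus_jB_j$ be a $\B$-precover of a direct sum of modules in $\B$. The inclusions of the $B_j$ lift along $p$, and the lifts assemble to a section of $p$. Since $\B$ is closed under direct summands, (1) follows.
\end{proof}

Enochs' conjecture asserts that covering classes of modules are closed under direct limits. We obtain the following case of it.

\begin{corollary}
Under \textup{(a)}, \textup{(b)} or \textup{(c)}, every coresolving covering class of $R$-modules is closed under direct limits.
\end{corollary}

\begin{proof}
As above, a cover of a direct sum of modules in the class has a section. A cover with a section is an isomorphism, so the class is closed under direct sums. Apply Corollary~\ref{cor:coresolving}.
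\end{proof}

\begin{remark}
The proof of Corollary~\ref{cor:limits} under hypothesis (ii) works in any Grothendieck category. So in a locally Noetherian Grothendieck category, every coresolving class closed under coproducts is closed under direct limits. For the class of Gorenstein injective objects this is part of \cite[Theorem~A]{HLZ}.
\end{remark}

\section{A Boolean ring over which direct sums do not suffice}\label{sec:boolean}

Throughout this section, $\kappa$ is a weakly compact cardinal. We outline Example~\ref{ex:C} first, and then prove the statements that it uses.

\subsection{Outline of the example}\label{subsec:outline}

For $\alpha<\kappa$, let $e_\alpha\colon\kappa\to\mathbb F_2$ be the characteristic function of $\{\beta\mid\beta\le\alpha\}$. Let $R$ be the ring of functions generated by $1$ and the $e_\alpha$. It is a Boolean ring of cardinality $\kappa$. The ideals $Re_\alpha$ are projective and form a strictly increasing chain. Put
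\[
I=\bigcup_{\alpha<\kappa}Re_\alpha,\qquad
\B=\{N\mid \Ext^n_R(I,N)=0\text{ for all }n\ge1\},\qquad \A={}^\perp\B .
\]
The cotorsion pair $(\A,\B)$ is generated by $I$ and its syzygies, so it is complete. The long exact sequence of $\Ext$ shows that it is hereditary.

By Proposition~\ref{prop:sums}, $\B$ is closed under direct sums, and by Lemma~\ref{lem:bounded} it contains every $Re_\alpha$. Consider the exact sequence
\begin{equation}\label{eq:presentation}
0\longrightarrow K\longrightarrow\bigoplus_{\alpha<\kappa}Re_\alpha\longrightarrow I\longrightarrow0 .
\end{equation}
By \eqref{eq:kernel}, $K$ is the union of a chain of length $\kappa$ whose terms $N_\alpha\cong\bigoplus_{\beta<\alpha}Re_\beta$ belong to $\B$. By Lemma~\ref{lem:nonsplit}, the sequence \eqref{eq:presentation} does not split, so $K\notin\B$. Thus $\B$ is not closed under unions of chains. Its critical length is exactly $\kappa$ by Lemma~\ref{lem:short}.

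Finally, let $S\in\A$ have a countably generated first syzygy. Every map from this syzygy to $K$ has its image in some $N_\alpha$. Since $\Ext^1_R(S,N_\alpha)=0$, we get $\Ext^1_R(S,K)=0$. Hence such modules $S$ do not generate $(\A,\B)$, and the pair is not of countable type.

\subsection{A partition lemma}

\begin{lemma}\label{lem:partition}
Let $n\in\mathbb N$, let $\Lambda$ be a set, and assign a finite set $s(a)\subseteq\Lambda$ to each $a\in[\kappa]^{n+1}$. There are a set $H\subseteq\kappa$ of cardinality $\kappa$ and a finite set $\Lambda_0\subseteq\Lambda$ such that
\[
s(a)\cap s(b)\subseteq\Lambda_0\qquad\text{for all disjoint }a,b\in[H]^{n+1}.
\]
\end{lemma}

\begin{proof}
After passing to a subset of cardinality $\kappa$, we may assume that $|s(a)|$ has a constant value $\ell$. Enumerate $s(a)=\{s_1(a),\dots,s_\ell(a)\}$.

Colour a $(2n+2)$-element set by recording which equations $s_p(a)=s_q(b)$ hold, where $a$ and $b$ run over its $(n+1)$-element subsets, specified by their positions. There are finitely many colours. Let $H$ be homogeneous of cardinality $\kappa$. For $a,b\in[H]^{n+1}$, the set $a\cup b$ is an initial segment of a $(2n+2)$-element subset of $H$. So whether $s_p(a)=s_q(b)$ holds depends only on $p$, $q$ and the order pattern of the pair $(a,b)$.

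Suppose that $s_p(a)=s_q(b)$ for some disjoint $a,b\in[H]^{n+1}$. We claim that $s_p$ is constant on $[H]^{n+1}$. Replacing $(a,b)$ by a pair with the same pattern, we may assume that no two elements of $a\cup b$ are adjacent in $H$. Fix $r\le n$, and obtain $a'$ from $a$ by replacing its $r$th entry by the next element of $H$. Then $(a',b)$ has the same pattern as $(a,b)$, so
\[
s_p(a')=s_q(b)=s_p(a).
\]
By homogeneity, $s_p$ agrees on any two increasing tuples which differ only in the $r$th entry. This holds for every $r$. Any tuple can be changed into any tuple lying entirely above it by changing one entry at a time, starting with the last. The claim follows.

Let $\Lambda_0$ be the set of values of those functions $s_p$ which are constant on $[H]^{n+1}$.
\end{proof}

\subsection{Extensions of \texorpdfstring{$I$}{I} and direct sums}

For a cofinal set $H\subseteq\kappa$, the bar complex $C(H)$ of the family $(Re_\alpha)_{\alpha\in H}$ is an augmented projective resolution of $I$. The inclusion $C(H)\subseteq C(\kappa)$ lifts the identity of $I$. So a cocycle may be restricted to any cofinal set without changing its class in $\Ext^n_R(I,-)$.

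\begin{proposition}\label{prop:sums}
For every $n\ge1$ and every family $(N_j)_{j\in\Lambda}$ of $R$-modules, the canonical map
\[
\bigoplus_{j\in\Lambda}\Ext^n_R(I,N_j)\longrightarrow\Ext^n_R\Bigl(I,\bigoplus_{j\in\Lambda}N_j\Bigr)
\]
is surjective. In particular, $\B$ is closed under direct sums.
\end{proposition}

\begin{proof}
Let $c\colon C_n(\kappa)\to\bigoplus_jN_j$ be a cocycle, with components $c_j$. For $a\in[\kappa]^{n+1}$, let $s(a)$ be the set of $j$ such that $c_j$ is nonzero on the summand indexed by $a$. This summand is cyclic, so $s(a)$ is finite. Choose $H$ and $\Lambda_0$ by Lemma~\ref{lem:partition}, and restrict $c$ to $C_n(H)$. We show that $c$ is cohomologous to $\sum_{j\in\Lambda_0}c_j$.

Let $j\notin\Lambda_0$ with $c_j\ne0$, and choose $a_j\in[H]^{n+1}$ with $j\in s(a_j)$. Then $c_j$ vanishes on every summand whose index is disjoint from $a_j$. Define
\[
f_j\colon H\longrightarrow H,\qquad f_j(\alpha)=\min\{\beta\in H\setminus a_j\mid\beta\ge\alpha\}.
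\]
This map is weakly increasing and satisfies $f_j(\alpha)\ge\alpha$. It therefore induces maps
\begin{align*}
\varphi_j\bigl(x[\alpha_0,\dots,\alpha_m]\bigr)&=x[f_j\alpha_0,\dots,f_j\alpha_m],\\
h_j\bigl(x[\alpha_0,\dots,\alpha_m]\bigr)&=\sum_{r=0}^m(-1)^r\,x[\alpha_0,\dots,\alpha_r,f_j\alpha_r,\dots,f_j\alpha_m]
\end{align*}
from $C_m(H)$ to $C_m(H)$ and to $C_{m+1}(H)$, respectively. The prism identity for simplicial chains gives $\partial h_j+h_j\partial=\varphi_j-\mathrm{id}$ on $C_n(H)$. We have $c_j\partial=0$, and $c_j\varphi_j=0$ because the image of $f_j$ avoids $a_j$. Hence
\[
c_j=b_j\partial,\qquad\text{where }b_j=-c_jh_j\colon C_{n-1}(H)\longrightarrow N_j .
\]
For all other $j\in\Lambda$, put $b_j=0$.

It remains to check that the $b_j$ define a map into the direct sum. For $u\in[H]^n$, let $u^*$ be the finite set containing, for each $\alpha\in u$, the first $n+2$ elements of $H$ that are at least $\alpha$. Since $|a_j|=n+1$, we have $f_j(u)\subseteq u^*$ for every $j$. So $b_j$ vanishes on the summand indexed by $u$ unless $j$ lies in the finite set
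\[
\bigcup\{s(a)\mid a\in[u^*]^{n+1}\}.
\]
Thus $b=(b_j)$ maps $C_{n-1}(H)$ into $\bigoplus_jN_j$, and $c-b\partial=\sum_{j\in\Lambda_0}c_j$.
\end{proof}

\subsection{The class \texorpdfstring{$\B$}{B}}

The next three lemmas complete the proof outlined in Subsection~\ref{subsec:outline}.

\begin{lemma}\label{lem:bounded}
For every $\alpha<\kappa$, one has $Re_\alpha\in\B$.
\end{lemma}

\begin{proof}
Take $H=\{\beta<\kappa\mid\beta\ge\alpha\}$. For $\beta\in H$ we have $\Hom_R(Re_\beta,Re_\alpha)=Re_\alpha$, and under this identification all restriction maps are identities. So $\Ext^*_R(I,Re_\alpha)$ is the cohomology of the full simplex on $H$ with coefficients in $Re_\alpha$. It vanishes in positive degrees.
\end{proof}

\begin{lemma}\label{lem:nonsplit}
The sequence \eqref{eq:presentation} does not split.
\end{lemma}

\begin{proof}
Suppose that $\sigma\colon I\to\bigoplus_{\beta<\kappa}Re_\beta$ is a section. For $\alpha\le\alpha'$ we have $\sigma(e_\alpha)=e_\alpha\sigma(e_{\alpha'})$. So the finite supports of the elements $\sigma(e_\alpha)$ increase with $\alpha$. Since $\kappa$ has uncountable cofinality, their union is a finite set $F$. Then $I\subseteq\sum_{\beta\in F}Re_\beta$, which is impossible because the ideals $Re_\alpha$ increase strictly.
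\end{proof}

\begin{lemma}\label{lem:short}
The class $\B$ is closed under colimits of chains of length less than $\kappa$.
\end{lemma}

\begin{proof}
Let $N=\varinjlim_{\xi<\theta}B_\xi$ with $\theta<\kappa$ and $B_\xi\in\B$. Let $c\colon C_n(\kappa)\to N$ be a cocycle, where $n\ge1$. The summands of the bar complex are finitely generated projective modules. So the restriction of $c$ to the summand indexed by $a$ lifts to some $B_{\xi(a)}$. On a homogeneous set $H$ of cardinality $\kappa$, the function $\xi(a)$ has a constant value $\xi$. We obtain a lift $\tilde c\colon C_n(H)\to B_\xi$.

On each summand of $C_{n+1}(H)$, the map $\tilde c\,\partial$ becomes zero in some $B_\eta$ with $\eta\ge\xi$. After shrinking $H$ again, one value of $\eta$ works for all summands. So the class of $c$ comes from $\Ext^n_R(I,B_\eta)=0$.
\end{proof}

\begin{question}
Is the existence of a counterexample to \eqref{Q} equiconsistent with a weakly compact cardinal? Is it consistent that a coresolving class closed under direct sums has critical length $\aleph_{\omega+1}$?
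\end{question}

\section{Failure for non-hereditary cotorsion pairs}\label{sec:nonhereditary}

\begin{proof}[Proof of Example~\ref{ex:D}]
Put $R=\mathbb Z[x]$. For an $R$-module $N$, let $N_x$ be the kernel of multiplication by $x$. The complex $\mathbf R\!\Hom_R(R/xR,N)$ has cohomology $N_x$ in degree $0$ and $N/xN$ in degree $1$. Every complex of abelian groups is quasi-isomorphic to the direct sum of its shifted cohomology groups. Change of rings along $R\to R/xR=\mathbb Z$ therefore gives
\[
\Ext^1_R(M,N)\cong\Ext^1_{\mathbb Z}(M,N_x)\oplus\Hom_{\mathbb Z}(M,N/xN).
\]

For an abelian group $G$, one has $\Ext^1_{\mathbb Z}(M,G)=0$ if and only if $pG=G$. Indeed, $\Ext^1_{\mathbb Z}(M,G)$ maps onto $\Ext^1_{\mathbb Z}(\mathbb Z/p,G)=G/pG$. The converse follows from Eklof's lemma \cite[Lemma~1]{ET}, since $M$ is filtered by copies of $\mathbb Z/p$. Thus
\[
\{M\}^\perp=\{N\mid pN_x=N_x\ \text{ and }\ \Hom_{\mathbb Z}(M,N/xN)=0\}.
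\]
Both conditions are preserved by direct sums. They hold for the modules $(\mathbb Z/p^n)[x]$. The second fails for the union $M\otimes_{\mathbb Z}R$ of these modules, whose quotient by $x$ is $M$.
\end{proof}

\end{document}
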